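\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\ZZ{{\mathbb Z}}\def\QQ{{\mathbb Q}}\def\RR{{\mathbb R}}\def\CC{{\mathbb C}}
\def\HH{{\mathcal H}}\def\PP{{\mathcal P}}\def\UU{{\mathcal U}}\def\XX{{\mathcal X}}
\def\bs{{\mathbf s}}\def\bt{{\mathbf t}}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\pr}{pr}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title[Holomorphic projection]{Holomorphic projection for $\Sp_m(\RR)$ -- All weights of the holomorphic discrete series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
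We introduce Poincar\'e series of exponential type in $m$ complex variables and continue them in $L^2$, one variable at a time, to their point of holomorphicity. This works in every genus $m$ and for every scalar or vector valued weight $(k_1,\dots,k_m)$ with $k_m>m$. In all these weights Sturm's integral, summed in the same way, gives the holomorphic projection of every $L^2$-function. For smooth forms below a sharp growth bound it converges as an iterated integral and needs no regularization.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
The holomorphic projection of a non-holomorphic modular form $F$ is the cusp form $\tilde F$ whose scalar products with all holomorphic cusp forms agree with those of $F$. In applications to $L$-values one has to compute it from the Fourier expansion. Let $F$ have genus $m$ and weight $\rho=(k_1\geq\dots\geq k_m)$, put $e(x)=e^{2\pi ix}$, and write
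\[
F(z)=\sum_\tau A_\tau(y)e(\tr\tau x),\qquad \tilde F(z)=\sum_{\tau>0}a(\tau)e(\tr\tau z).
\]
With $Y$ the cone of positive definite matrices, Sturm's formula reads
\begin{equation}\label{sturm}
c_\rho(\tau)\,a(\tau)=\int_Y\rho(y)A_\tau(y)e^{-2\pi\tr\tau y}\frac{dy}{\det(y)^{m+1}},
\end{equation}
where $c_\rho(\tau)=\int_Y\rho(y)e^{-4\pi\tr\tau y}\det(y)^{-m-1}dy$. The positive definite operator $c_\rho(\tau)$ exists exactly for $k_m>m$, the range of the holomorphic discrete series.

In genus one the formula is due to Sturm \cite{St}, and for weight two to Gross and Zagier \cite{GZ}. Panchishkin \cite{Pa} proved it for scalar weight $\kappa>2m$, and Maurischat \cite{M3} for $k_m>2m$. Maurischat \cite{M1} also reached genus two and weight four, by continuing Poincar\'e series with the resolvents of two Casimir operators. On the other hand, if \eqref{sturm} is regularized by $\det(y)^s$, it fails in scalar weight $m+1$ for $m\geq2$ \cite{MW,M2} and in weight $(4,3)$ \cite{M3}. The errors are called phantom terms. The scalar weights $m+2,\dots,2m$ are left as a question in \cite{M2}.

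We use another convergence factor. Write $y=u'\diag(t_1,\dots,t_m)u$ with $u$ in the group $U$ of unipotent upper triangular matrices, and put $\bt^\bs=t_1^{s_1}\cdots t_m^{s_m}$. For a highest weight vector $\xi$ of $\rho$ and a subgroup $\Gamma$ of finite index in the modular group, consider
\[
\PP_\tau(\bs)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\bigl(\xi\,e(\tr\tau z)\,\bt^\bs\bigr)\big|\gamma .
\]
This series converges if all $\re s_j$ are large. Our first result is its continuation (Theorem~\ref{cont}).

\begin{thm}
Let $m\geq1$ and $k_m>m$. As a function with values in $L^2$, the series $\PP_\tau(\bs)$ continues holomorphically to $s_1=0$, then to $s_2=0$, and so on. The resulting value $\PP_\tau(0)$ is a holomorphic cusp form.
\end{thm}

Let $S_\tau(F,\bs)$ be the $\xi$-component of the integral in \eqref{sturm}, with the factor $\bt^\bs$ inserted. Finitely many conjugates of $\xi$ span the representation space, so it suffices to treat this component. We obtain the following (Theorem~\ref{proj}).

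\begin{thm}\label{main}
Let $m\geq 1$ and $k_m>m$.
\begin{itemize}
\item[(a)] For every $F\in L^2$ the same continuation gives $S_\tau(F,0)=(c_\rho(\tau)a(\tau),\xi)$.
\item[(b)] Let $F$ be smooth. Suppose that for some $\varepsilon>0$ and some $\beta$, its lift to the group and all derivatives of the lift are $O(t_m^{k_m/2-\varepsilon}t_{m-1}^\beta)$ on the Siegel sets at all cusps, where $t_0=1$. Then the $\xi$-component of \eqref{sturm} holds without regularization, if one integrates over $u,t_1,\dots,t_m$ in this order.
\end{itemize}
\end{thm}

Both $k_m>m$ and, in scalar weight, the exponent $k_m/2$ are optimal. Part (b) includes all square integrable automorphic forms. In genus one its growth bound is the condition $F=O(y^{-\varepsilon})$ of \cite{GZ}. A normalized version of (a) still holds in scalar weight $m$, for instance in genus two and weight two (Theorem~\ref{limit}).

In particular, no phantom terms occur in weight $m+1$. This is consistent with \cite{MW,M2}, since $\det(y)^s$ corresponds to the diagonal $s_1=\dots=s_m$. The Appendix shows that the phantom term in genus two is the diagonal value of $s_1/s_2$. We do not decide the question of \cite{M2} for the diagonal regularization, and we claim nothing for $k_m<m$.

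The proof is an induction on the genus. Multiplication by a theta series turns a cusp form of genus $m-1$ into a Jacobi form of some index $N$. The Poincar\'e series $Q(s)$ formed from this Jacobi form and $t_m^s$ satisfies
\[
\bigl(\Box+s(s+k_m-m)\bigr)Q(s)=4\pi Ns\,Q(s+1),
\]
where $\Box\geq0$ is the $\bar\partial$-Laplacian. So only one Casimir operator is needed. In genus one this is Selberg's argument \cite{Se}; see also the appendix of \cite{M1}, credited there to Weissauer. The passage from genus $m-1$ to genus $m$ loses decay at the cusps, so we estimate the resolvent in weighted spaces.

The factor $t_m^s$ is familiar from the Eisenstein series of Kohnen and Skoruppa \cite{KS}. Jacobi Poincar\'e series were used to bound Siegel Fourier coefficients in \cite{BK,Br}. A different series in $m$ variables, built from traces of exterior powers, is suggested in \cite{M3}.

\section{Notation and the Casimir operator}
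\subsection{Modular forms}
The induction requires half-integral weights. So let $G=G_m$ be the metaplectic double cover of $\Sp_m(\RR)$, let $G(\ZZ)$ be the inverse image of $\Sp_m(\ZZ)$, and let $\Gamma\subset G(\ZZ)$ have finite index. Unipotent groups are identified with their canonical lifts.

A weight $(\rho,V)$ is an irreducible rational representation of $\GL_m(\CC)$, possibly twisted by $\det^{1/2}$. Its highest weight is $(k_1,\dots,k_m)$, and the highest weight vector $\xi$ is fixed by $U$. Throughout,
\[
\nu=k_m-m .
\]
Choose a scalar product on $V$ with $\rho(a)^*=\rho(\bar a')$. For $z=x+iy$ in the Siegel halfspace $\HH=\HH_m$ put $(v,w)_z=(\rho(y)v,w)$, with norm $|v|_z$. We write $z[a]=a'za$. A form of weight $\rho$ is a measurable function $F:\HH\to V$ fixed by $\Gamma$ under $(F|g)(z)=\rho(cz+d)^{-1}F(gz)$. The Hilbert space $L^2$ is defined by
\[
\langle F,f\rangle=\int_{\Gamma\backslash\HH}(F,f)_z\,dv,\qquad
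dv=\frac{dx\,dy}{\det(y)^{m+1}}=dx\,du\prod_{j}\frac{dt_j}{t_j^{j+1}} .
\]
For $X$ in the enveloping algebra, $XF$ is the right derivative of the lift $g\mapsto(F|g)(i)$. Cusp forms are always holomorphic. The sign $\doteq$ means equality up to a positive constant which depends only on the discrete groups involved.

\subsection{Heights}
For $z=g\cdot i$ consider the quadratic form $q_z(v)=\|vg\|^2$ on row vectors $v\in\ZZ^{2m}$. Let $\mu_1\leq\dots\leq\mu_{2m}$ be its successive minima, and put
\[
H_j(z)=\max(1,\mu_j^{-1}),\qquad D=\prod\nolimits_jH_j .
\]
Lattice vectors with $q_z<1$ are orthogonal for the symplectic form, so $H_j=1$ for $j>m$. The $H_j$ are $G(\ZZ)$-invariant, and $\log H_j$ is $1$-Lipschitz for the metric $\tr(y^{-1}dz\,y^{-1}d\bar z)$. Reducing $x$ modulo one shows $H_1\ll\tr y+\tr y^{-1}$.

On a Siegel set, where $x,u$ are bounded and $1\ll t_1\ll\dots\ll t_m$, we have $H_j\asymp t_{m+1-j}$ for $j\leq m$. Hence $H_1^b$ is square integrable for $b<m/2$. For $R\geq1$ the number of $v$ with $q_z(v)\leq R$ is $\ll\prod_j\max(1,R/\mu_j)^{1/2}\leq R^mD^{1/2}$. Therefore
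\begin{equation}\label{count}
\sum_{v\in\ZZ^{2m}}(1+q_z(v))^{-m-1}\ll D(z)^{1/2}.
\end{equation}

Let $L^2_{\alpha,\beta}$ be the space of forms with $\|f\|_{\alpha,\beta}=\|H_1^\alpha H_2^\beta f\|<\infty$. It is dual to $L^2_{-\alpha,-\beta}$. Cusp forms decrease rapidly and lie in all these spaces. So $\tilde F$ is defined for $F$ in any of them.

\begin{defn}
A smooth form $F$ is \emph{admissible} if there are $\varepsilon>0$ and $\beta\geq0$ such that $|XF|\ll_XH_1^{k_m/2-\varepsilon}H_2^\beta$ for all $X$.
\end{defn}

If $\nu>0$, an admissible form lies in $L^2_{-\alpha,-\beta}$ for some $0\leq\alpha<\nu/2$. Sobolev's inequality on a Siegel set gives
\begin{equation}\label{sobolev}
|f|_z\ll\prod\nolimits_jt_j^{j/2}\sum\nolimits_i\|X_if\|\ll H_1^{m/2}H_2^{m^2}\sum\nolimits_i\|X_if\|
\end{equation}
with finitely many $X_i$. So for $\nu>0$ all smooth vectors of $L^2$ are admissible.

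We recall a standard fact.

\begin{lem}\label{cusp}
If $\nu\geq0$, every holomorphic $f\in L^2$ is a cusp form.
\end{lem}
\begin{proof}
Let $b(T)$ be a Fourier coefficient of some $f|\gamma$, $\gamma\in G(\ZZ)$, with $T$ not positive definite. Changing $\gamma$, we may assume $T_{mm}\leq0$. Let $u,t_1,\dots,t_{m-1}$ vary in a compact set and let $t_m\geq1$. Then $|b(T)|_z^2\gg t_m^{k_m}|b(T)|^2$, and $\tr Ty$ is bounded above. By Parseval's identity $|b(T)|^2\int_1^\infty t^{\nu-1}dt$ is finite. So $b(T)=0$.
\end{proof}

\subsection{The Casimir operator}
Put $\partial_{ab}=\frac{1+\delta_{ab}}2\,\partial/\partial z_{ab}$. The $\bar\partial$-Laplacian of weight $\rho$ is
\begin{equation}\label{box}
\Box=-4\sum_{a,b,c,d}y_{ac}y_{bd}\,\nabla_{ab}\bar\partial_{cd},\qquad\nabla_{ab}=\rho(y)^{-1}\circ\partial_{ab}\circ\rho(y).
\end{equation}
It is a positive multiple of $\bar\partial^*\bar\partial$, and its principal symbol is that of the Laplacian of the above metric. By completeness it is essentially selfadjoint \cite{Ch}. Its kernel in $L^2$ consists of the holomorphic forms. Let $\pr$ be the orthogonal projection to this kernel.

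On the group, $\Box$ is the quadratic Casimir element up to normalization. On the $K$-type $\rho$ of a representation with infinitesimal character $\Lambda$,
\begin{equation}\label{casimir}
4\Box=\sum\nolimits_j(k_j-j)^2-\sum\nolimits_j\Lambda_j^2 .
\end{equation}
In a unitary representation this number is nonnegative, since $\Box$ is a sum of operators $X^*X$ with $X\in\mathfrak p_-$.

\section{On the spectrum of $L^2(\Gamma\backslash G)$}
We use two consequences of Langlands' theory of Eisenstein series, which includes finite coverings \cite{La,MoW}. First, the continuous spectrum is a sum of direct integrals of representations unitarily induced from proper parabolic subgroups. Second, on a fixed $K$-type of the discrete spectrum the Casimir eigenvalues have finite multiplicity and no finite accumulation point (see also \cite{BG}).

\begin{prop}\label{spectrum}
Let $0<b<\nu/2$. The spectral projection of $\Box$ to $[0,b^2]$ has finite rank.
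\end{prop}
\begin{proof}
It suffices to show $4\Box\geq\nu^2$ on the $K$-type $\rho$ of the induced representations. By induction in stages we may assume that we induce an irreducible unitary representation $\pi_1\otimes\pi_2$ of the cover of $\Sp_{m-r}(\RR)\times\GL_r(\RR)$, where $r\geq1$. By Frobenius reciprocity, the restriction of $\rho$ to $\mathrm U(m-r)\times\mathrm U(r)$ has a constituent of highest weight $l=(l^1,l^2)=(l_1,\dots,l_m)$ such that $\pi_1$ contains the $K$-type $l^1$ and $\pi_2$ has an $\mathfrak{so}(r)$-type in common with $l^2$. Positivity of \eqref{casimir} for $\pi_1$ gives
\[
\sum_{j\leq m-r}\Lambda_j^2\leq\sum_{j\leq m-r}(l_j-j)^2 .
\]
Let $c$ be the mean of the $l_j-j$ for $j>m-r$, and let $d$ be half the sum of the positive roots of $\mathfrak{gl}_r$. We form Casimir elements with the trace form. That of $\mathfrak{gl}_r$ acts on $\pi_2$ by $\sum_{j>m-r}\Lambda_j^2-|d|^2$. By unitarity this is at most the Casimir eigenvalue of the common $\mathfrak{so}(r)$-type. The latter is at most the Casimir eigenvalue of $\mathfrak{su}(r)$ on $l^2$, which is $\sum_{j>m-r}(l_j-j-c)^2-|d|^2$. Together,
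\[
\sum\nolimits_j\Lambda_j^2\leq\sum\nolimits_j(l_j-j)^2-rc^2 .
\]
As $l$ is a weight of $\rho$, we have $\sum l_j^2\leq\sum k_j^2$, $\sum jl_j\geq\sum jk_j$, and $l_j\geq k_m$. So $c\geq\nu$, and \eqref{casimir} yields $4\Box\geq rc^2\geq\nu^2$.
\end{proof}

\section{Resolvents}
\begin{prop}\label{resolvent}
Let $0\leq\alpha<\nu/2$. There is $\delta>0$ with the following properties.
\begin{itemize}
\item[(a)] The operator $R(s)=s(\Box+s(s+\nu))^{-1}$ on $L^2$ is holomorphic and uniformly bounded for $\re s>-\delta$, and $R(0)=\nu^{-1}\pr$.
\item[(b)] Let $\re s>-\delta$. If $f\in L^2$ and $g=(\Box+s(s+\nu))f$ lies in $L^2_{\alpha,0}$, then $\|f\|_{\alpha,0}\ll\|g\|_{\alpha,0}+\|f\|$, uniformly in $s$.
\end{itemize}
\end{prop}
\begin{proof}
Put $\omega=s+\nu/2$.

(a) On the kernel of $\Box$ we have $R(s)=(s+\nu)^{-1}$. By Proposition~\ref{spectrum}, for small $\delta$ every nonzero spectral value has the form $\nu^2/4-\eta^2$ with $|\re\eta|\leq\nu/2-2\delta$. There $R(s)=s/((\omega-\eta)(\omega+\eta))$. Both factors of the denominator have modulus at least $\delta$, and one has modulus at least $|\omega|\gg|s|$.

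(b) Choose $b\in(0,\nu/2)$, and shrink $\delta$, such that $d=(\nu^2/4-b^2)^{1/2}$ satisfies $\nu/2-\delta-d>\alpha$. We claim that there is a smooth, compactly supported $\Phi\geq0$ with
\[
L:=\Box+\Phi-b^2\geq0 .
\]
Otherwise take cutoff functions $\chi_n\uparrow1$ and unit vectors $f_n$ with $\langle(\Box+n\chi_n)f_n,f_n\rangle<b^2$. Then $f_n\to0$ weakly. Proposition~\ref{spectrum} gives $\liminf\langle\Box f_n,f_n\rangle\geq\nu^2/4$, a contradiction.

Choose the root $\zeta$ of $\zeta^2=\omega^2-d^2$ with $|\zeta-\omega|\leq d$. Then $\re\zeta\geq\nu/2-\delta-d>\alpha$, and
\[
f=(L+\zeta^2)^{-1}(g+\Phi f)=\frac1\zeta\int_0^\infty e^{-\zeta r}\cos(r\sqrt L)(g+\Phi f)\,dr .
\]
The operator $\cos(r\sqrt L)$ has norm at most one on $L^2$ and moves supports by a distance at most $r$ (\cite{Ch,CGT}, applied to a torsion free subgroup of finite index). So it connects the shells $n\leq\log H_1<n+1$ only if their indices differ by at most $r+1$. Hence its norm on $L^2_{\alpha,0}$ is $O((1+r)e^{\alpha r})$. Since $\|\Phi f\|_{\alpha,0}\ll\|f\|$, the claim follows.
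\end{proof}

\section{Poincar\'e series}
\begin{defn}
Let $\tau$ be rational and positive definite. Let $\Gamma_\infty\subset\Gamma$ be a full lattice of translations on which $e(\tr\tau x)$ is trivial. Put
\[
\PP_\tau(\bs)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\bigl(\xi\,e(\tr\tau z)\,\bt^\bs\bigr)\big|\gamma .
\]
\end{defn}
Shrinking $\Gamma_\infty$ only multiplies the series by an index.

\begin{prop}\label{convergence}
For every $B$ there is $\sigma_0$ such that $\PP_\tau(\bs)$ converges absolutely if all $\re s_j>\sigma_0$, and the series of norms is $O(H_1^{-B})$, locally uniformly in $\bs$.
\end{prop}
\begin{proof}
The term $\gamma=1$ has norm $|\xi|\,e^{-2\pi\tr\tau y}\prod t_j^{\re s_j+k_j/2}$. We have $t_j\leq\tr y$ and $\tr y^{-1}\ll(\tr y)^{m-1}/\det y$. So for large $\sigma_0$ this norm is bounded by any prescribed negative power of $\tr y+\tr y^{-1}$.

The last $m$ rows $v_1,\dots,v_m$ of $\gamma$ determine its coset up to boundedly many choices, and the $q_z(v_i)$ are the diagonal entries of $(\operatorname{Im}\gamma z)^{-1}$. Thus the term of $\gamma$ is $\ll H_1(z)^{-B-m^2}\prod_i(1+q_z(v_i))^{-m-1}$. Now apply \eqref{count} and $D\leq H_1^m$.
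\end{proof}

\subsection{Summation over the Jacobi group}
From now on put $t=t_m$ and write
\[
z=\begin{pmatrix}z_1&z_2\\z_2'&z_3\end{pmatrix},\qquad
y=\begin{pmatrix}y_1&0\\0&t\end{pmatrix}[u_\lambda],\qquad
u_\lambda=\begin{pmatrix}1&\lambda\\0&1\end{pmatrix},
\]
with $z_1\in\HH_{m-1}$ and $\lambda\in\RR^{m-1}$. The stabilizer of the row $v_0=(0,\dots,0,1)$ is the Jacobi group $G_{m-1}\ltimes\UU$. Here the Heisenberg group $\UU$ is generated by the maps $z\mapsto z[u_\lambda]$ and the translations of $z_2,z_3$. The Jacobi group fixes $t=q_z(v_0)^{-1}$. With $dv_1$ the measure in genus $m-1$,
\[
dv=dv_1\;t^{-m-1}dt\;d\lambda\,dx_2\,dx_3 .
\]
Choose an integer $M\geq1$ such that $M\tau$ is integral and $\Gamma$ contains the lattice $\UU(M)\subset\UU$ of level $M$. Write
\[
\tau=\begin{pmatrix}\tau_1&0\\0&0\end{pmatrix}+N\binom{n_0}1\binom{n_0}1',\qquad N=\tau_{mm},\quad\tau_1>0,
\]
and define
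\[
\Theta(z)=\sum_{n\in n_0+M\ZZ^{m-1}}e\bigl(N(z_1[n]+2n'z_2+z_3)\bigr).
\]
This function is $\UU(M)$-invariant. By the theta transformation formula \cite{Fr,Zi}, it has finitely many translates in weight $1/2$ under $G_{m-1}(\ZZ)$. Each is a series of the same shape, with bounded coefficients and with $n$ in a fixed lattice $\mathcal L\subset\QQ^{m-1}$. Let $\Gamma_1$ be the stabilizer of $\Theta$ in $\Gamma\cap G_{m-1}(\ZZ)$, and put $\Gamma^J=\Gamma_1\ltimes\UU(M)$.

Let $V_1\ni\xi$ be the subspace of $V$ fixed by all $u_\lambda$. On it $\diag(1,d)$ acts by $d^{k_m}$, and $\GL_{m-1}$ acts by $\rho_1\otimes\det^{1/2}$, where
\[
\rho_1=(k_1-\tfrac12,\dots,k_{m-1}-\tfrac12).
\]
Let $h:\HH_{m-1}\to V_1$ be a form of weight $\rho_1$ for $\Gamma_1$. The matrices $cz+d$ of the Jacobi group are block upper triangular. So $h\Theta$ is $\Gamma^J$-invariant in weight $\rho$, and
\[
|h\Theta|_z=|h|_{z_1}\,t^{k_m/2}\,\vartheta(z),\qquad\vartheta=\det(y_1)^{1/4}|\Theta| .
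\]
Define
\[
Q(h,s)=\sum_{\gamma\in\Gamma^J\backslash\Gamma}(h\,\Theta\,t^s)|\gamma .
\]
For large $\re s_j$ we may sum $\PP_\tau$ first over $\UU(M)$, then over $\Gamma_1$, and then over $\Gamma^J\backslash\Gamma$. This gives
\begin{equation}\label{stages}
\PP_\tau(s_1,\dots,s_m)\doteq Q\bigl(\PP_{\tau_1}(s_1,\dots,s_{m-1}),s_m\bigr).
\end{equation}
For $m=1$ we regard $\HH_0$ as a point, with all heights equal to one and $\PP_{\tau_1}=\xi$. Every vector counts as a cusp form of genus zero.

\subsection{Weighted estimates}
Let $\XX$ be the fibre of $\UU(M)\backslash\HH$ over $(z_1,t)$, given by $\lambda,x_2,x_3$ modulo $M$.

\begin{lem}\label{fibre}
Let $w$ be a product of real powers of the $H_j$, and let $p\in\{1,2\}$. There is $B$ such that
\[
\int_\XX\vartheta(z)^pw(z)\,d\lambda\,dx_2\,dx_3\ll w(z_1)\,D(z_1)^{(p-2)/4}\,(t+t^{-1})^Be^{-2\pi pNt}.
\]
An estimate of the same form holds if $\Theta$ is replaced by a right derivative of its lift in weight $1/2$.
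\end{lem}
\begin{proof}
Replacing $\Theta$ by a translate, we may assume that $z_1$ lies in a Siegel set. Then $y_1\gg1$ and $\det y_1\asymp D(z_1)$. We first show that for all $n\in\mathcal L$
\begin{equation}\label{compare}
w(z)\ll w(z_1)\bigl(t+t^{-1}+y_1[\lambda+n]\bigr)^B .
\end{equation}
The matrix of $z\mapsto z[u_n]$ and its inverse have bounded denominators, so they change the $H_j$ by bounded factors. We may therefore assume $n=0$ and, after an integral translation, that $x$ is bounded. Put $y_0=\diag(y_1,1)$. The point $z[y_0^{-1/2}]$ has bounded real part and imaginary part $\diag(1,t)[u_{y_1^{1/2}\lambda}]$. Hence $q_z/q_{iy_0}$ and its inverse are bounded by a power of $t+t^{-1}+y_1[\lambda]$. As $H_j(iy_0)=H_j(iy_1)\asymp H_j(z_1)$, this proves \eqref{compare}.

The sum $\sum_{n\in\mathcal L}e^{-2\pi Ny_1[\lambda+n]}$ is bounded. So for both values of $p$,
\[
\vartheta^p\ll\det(y_1)^{p/4}e^{-2\pi pNt}\sum_{n\in\mathcal L}e^{-2\pi Ny_1[\lambda+n]} .
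\]
Apply \eqref{compare} to each term and unfold the sum to an integral over $\lambda\in\RR^{m-1}$. This integral contributes $\det(y_1)^{-1/2}(t+t^{-1})^B$, as required. A right derivative multiplies the term of $n$ by a polynomial in $y_1^{1/2}(\lambda+n)$ and $t^{1/2}$ with bounded coefficients, which only changes $B$.
\end{proof}

\begin{prop}\label{lift}
Let $\alpha\in\RR$ and $\beta\geq0$. For $\re s$ large, $Q(h,s)$ converges absolutely almost everywhere, and
\[
\|Q(h,s)\|_{\alpha,\beta}\ll\|h\|_{\alpha+1/4,\,\beta+m},
\]
uniformly in vertical strips. The series of norms satisfies the same bound, and $Q(\cdot,s)$ is a holomorphic family of bounded operators.
\end{prop}
\begin{proof}
The row $v_0\gamma$ determines $\Gamma^J\gamma$ up to boundedly many choices, and $t(\gamma z)^{-1}=q_z(v_0\gamma)$. By the Cauchy--Schwarz inequality and \eqref{count},
\[
\Bigl(\sum_\gamma|h\Theta t^s|_{\gamma z}\Bigr)^2\ll D(z)^{1/2}\sum_\gamma\bigl(1+t(\gamma z)^{-1}\bigr)^{m+1}|h\Theta t^s|_{\gamma z}^2 .
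\]
Multiply by $H_1^{2\alpha}H_2^{2\beta}$, integrate, and unfold to $\Gamma^J\backslash\HH$. Lemma~\ref{fibre} with $p=2$ bounds the result by
\[
\int_{\Gamma_1\backslash\HH_{m-1}}|h|_{z_1}^2H_1^{2\alpha}H_2^{2\beta}D^{1/2}\,dv_1\cdot\int_0^\infty t^{2\re s}(t+t^{-1})^{B'}e^{-4\pi Nt}dt
\]
for some $B'$. Now use $D\leq H_1H_2^m$. Holomorphy follows by dominated convergence.
\end{proof}

\section{Action of the Casimir operator on Poincar\'e series}
In this section $h$ is a cusp form, $Q(s)=Q(h,s)$, and $\re s$ is large.

\begin{prop}\label{action}
The series $Q(s)$ lies in the domain of $\Box$, and
\begin{equation}\label{recursion}
\bigl(\Box+s(s+\nu)\bigr)Q(s)=4\pi Ns\,Q(s+1).
\end{equation}
\end{prop}
\begin{proof}
Put $\phi=h\Theta$ and $\eta_a=(y^{-1})_{am}$. Then $t=1/\eta_m$ and $\sum_cy_{ac}\eta_c=\delta_{am}$. Let $\partial^y_{ab}=\frac{1+\delta_{ab}}2\,\partial/\partial y_{ab}$. On functions of $y$ we have $\bar\partial_{ab}=-\partial_{ab}=\frac i2\partial^y_{ab}$, and
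\[
\partial^y_{ab}\eta_c=-\tfrac12\bigl((y^{-1})_{ca}\eta_b+(y^{-1})_{cb}\eta_a\bigr),\qquad\partial^y_{cd}t^s=s\,t^{s+1}\eta_c\eta_d .
\]
It follows that
\begin{align*}
\sum_{c,d}y_{ac}y_{bd}\,\bar\partial_{cd}t^s&=\tfrac i2\,s\,t^{s+1}\delta_{am}\delta_{bm},\\
-4\sum_{a,b,c,d}y_{ac}y_{bd}\,\partial_{ab}\bar\partial_{cd}t^s&=-s(s+1)t^s+s(m+1)t^s=-s(s-m)t^s .
\end{align*}
As $\phi$ is holomorphic, \eqref{box} gives
\[
\Box(\phi t^s)=-s(s-m)\phi\,t^s-2is\,t^{s+1}\nabla_{mm}\phi .
\]
The values of $\phi$ lie in $V_1$. There the elementary matrices $e_{am}$ with $a<m$ act by zero, and $e_{mm}$ acts by $k_m$. Hence
\[
\nabla_{mm}\phi=2\pi iN\phi+\frac1{2i}d\rho(y^{-1}e_{mm})\phi=\Bigl(2\pi iN+\frac{k_m}{2it}\Bigr)\phi .
\]
So $\Box(\phi t^s)=-s(s+\nu)\phi t^s+4\pi Ns\,\phi t^{s+1}$. By Proposition~\ref{lift} we may sum over $\gamma$ in the sense of distributions, and $Q(s)$ and $Q(s+1)$ lie in $L^2$. Essential selfadjointness gives the statement on the domain.
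\end{proof}

\begin{lem}\label{constant}
Let $W\subset\QQ^{2m}$ be isotropic of dimension at least two, and let $U_W$ be the unipotent radical of its stabilizer. The constant term of $Q(s)$ along $U_W$ vanishes.
\end{lem}
\begin{proof}
By unfolding, the constant term is a sum of translates of integrals
\[
\int_{(\Gamma^J\cap U_{W'})\backslash U_{W'}}(h\Theta t^s)|g\;dg,
\]
where $W'$ is conjugate to $W$. Choose a nonzero $v\in W'$ symplectically orthogonal to $v_0$. The transvections along $v$ form a central subgroup $U_v$ of $U_{W'}$. It lies in the Jacobi group, so it fixes $t$ and meets $\Gamma^J$ in a lattice. It suffices to show that $h\Theta$ has mean zero over $U_v$.

After conjugation by $G_{m-1}(\ZZ)$ we have $v=(0,d)$ with a row $d\neq0$. Then $U_v$ consists of the translations by $\RR\,d'd$. The corresponding translate of $h\Theta$ only has Fourier indices $T=\diag(T_1,0)+N\binom n1\binom n1'$ with $T_1>0$. These are positive definite, so $T[d']\neq0$, and the mean is zero.
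\end{proof}

\section{Continuation to the point of holomorphicity}
\begin{prop}\label{onestep}
Let $h$ be a cusp form, let $0\leq\alpha<\nu/2$, and let $\beta\geq0$. Then $Q(s)=Q(h,s)$ continues holomorphically to a halfplane $\re s>-\delta$, $\delta>0$, with values in $L^2_{\alpha,\beta}$ and with polynomial growth in vertical strips. The value $Q(0)$ is a cusp form.
\end{prop}
\begin{proof}
Fix $\alpha<\alpha'<\nu/2$ and take $\delta$ from Proposition~\ref{resolvent} for $\alpha'$.

\emph{Continuation in $L^2$.} By \eqref{recursion} we have $Q(s)=4\pi N\,R(s)Q(s+1)$. Iterating this continues $Q(s)$ to $\re s>-\delta$, with bounded norm in vertical strips. Equation \eqref{recursion} and Lemma~\ref{constant} persist by the identity theorem. The value
\[
Q(0)=4\pi N\nu^{-1}\pr Q(1)
\]
is a cusp form by Lemma~\ref{cusp}.

\emph{Decay in $H_1$.} Proposition~\ref{resolvent}(b) gives
\[
\|Q(s)\|_{\alpha',0}\ll|s|\,\|Q(s+1)\|_{\alpha',0}+\|Q(s)\| .
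\]
Starting from Proposition~\ref{lift}, we see that $\|Q(s)\|_{\alpha',0}$ grows polynomially.

\emph{Decay in $H_2$.} We may assume $m\geq2$. By \eqref{recursion}, each $\|\Box^nQ(s)\|$ grows polynomially. As $Q(s)$ has a fixed $K$-type, so does each $\|XQ(s)\|$ \cite{Ne}. By \eqref{sobolev} there is $B$, independent of $X$, with $|XQ(s)|\ll_XH_1^B$.

We now use the approximation of a function by its constant terms (\cite[Ch.~I]{HC}, \cite[I.2.10]{MoW}). If all derivatives of $f$ are $O(H_1^B)$, and $P$ is the maximal parabolic subgroup of a simple root $\chi$, then $f-f_P=O(\chi^{-n}H_1^B)$ on a Siegel set for every $n$. The constant is linear in the bounds for finitely many derivatives.

Up to positive powers, the simple roots are $t_j/t_{j-1}$, where $t_0=1$. They belong to isotropic spaces of dimension $m+1-j$. By Lemma~\ref{constant} the constant terms vanish at every cusp for $j\leq m-1$. The product of these $m-1$ ratios is $t_{m-1}\asymp H_2$. Hence
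\[
|Q(s)|_z\ll_nH_1^BH_2^{-n}\qquad\text{for all }n,
\]
with constants of polynomial growth in $s$.

Choose $\varepsilon>0$ with $\alpha+\varepsilon\beta\leq\alpha'$. Where $H_2\leq H_1^\varepsilon$ we have $H_1^\alpha H_2^\beta\leq H_1^{\alpha'}$. Elsewhere $H_1^\alpha H_2^\beta|Q(s)|_z$ is bounded by the last estimate. So $\|Q(s)\|_{\alpha,\beta}$ grows polynomially. Being holomorphic in $L^2$ and locally bounded in $L^2_{\alpha,\beta}$, the function $Q(s)$ is holomorphic in $L^2_{\alpha,\beta}$.
\end{proof}

\begin{defn}
Let $f(\bs)$ be holomorphic where all $\re s_j$ are large. It \emph{continues stepwise to $0$} if there are $\sigma_0$ and $\delta>0$ such that, for $j=1,\dots,m$ in turn, $f(0,\dots,0,s_j,\dots,s_m)$ extends holomorphically to the region $\re s_j>-\delta$, $\re s_i>\sigma_0$ $(i>j)$. The final value is written $f(0)$.
\end{defn}

\begin{thm}\label{cont}
Let $k_m>m$, $0\leq\alpha<(k_m-m)/2$, and $\beta\geq0$. Then $\PP_\tau(\bs)$ continues stepwise to $0$ with values in $L^2_{\alpha,\beta}\subset L^2$. The value $p_\tau=\PP_\tau(0)$ is a cusp form, and $p_\tau\doteq Q(p_{\tau_1},0)$.
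\end{thm}
\begin{proof}
We use induction on $m$, starting from $p_{\tau_1}=\xi$ in genus zero. For $m\geq2$ the weight $\rho_1$ has
\[
\nu_1=k_{m-1}-\tfrac12-(m-1)\geq\nu+\tfrac12 .
\]
So $\alpha+\frac14<\nu_1/2$, and $\PP_{\tau_1}$ continues stepwise to the cusp form $p_{\tau_1}$ in $L^2_{\alpha+1/4,\beta+m}$. By \eqref{stages} and Proposition~\ref{lift}, this performs the first $m-1$ steps for $\PP_\tau$, and
\[
\PP_\tau(0,\dots,0,s_m)\doteq Q(p_{\tau_1},s_m).
\]
Proposition~\ref{onestep} performs the last step.
\end{proof}

\section{Holomorphic projection}
We have $\rho(y)=\det(y)^{k_m}\rho_0(y)$ with a polynomial $\rho_0$, whose trace is positive on semidefinite matrices of rank $m-1$. So $c_\rho(\tau)$ converges if and only if $k_m>m$, and then it is positive definite. For a form $F$ put
\begin{align*}
C_\tau(F;t_1,\dots,t_m)&=\int_U(\rho(y)A_\tau(y),\xi)\,e^{-2\pi\tr\tau y}\,du,\\
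S_\tau(F,\bs)&=\int_Y(\rho(y)A_\tau(y),\xi)\,e^{-2\pi\tr\tau y}\,\bt^\bs\frac{dy}{\det(y)^{m+1}} .
\end{align*}

\begin{thm}\label{proj}
Let $k_m>m$, and let $a(\tau)$ be the Fourier coefficients of the holomorphic projection $\tilde F$ of $F$.
\begin{itemize}
\item[(a)] Let $F\in L^2_{-\alpha,-\beta}$ for some $0\leq\alpha<(k_m-m)/2$ and $\beta\geq0$. Then $S_\tau(F,\bs)$ converges absolutely for large $\re s_j$ and continues stepwise to $0$, and
\[
S_\tau(F,0)=(c_\rho(\tau)a(\tau),\xi).
\]
\item[(b)] Let $F$ be admissible. Then
\begin{equation}\label{iterated}
\int_0^\infty\!\cdots\Bigl(\int_0^\infty C_\tau(F;t_1,\dots,t_m)\frac{dt_1}{t_1^2}\Bigr)\cdots\frac{dt_m}{t_m^{m+1}}=(c_\rho(\tau)a(\tau),\xi),
\end{equation}
and each of the successive integrals converges absolutely.
\end{itemize}
\end{thm}
\begin{proof}
(a) For large $\re s_j$, Proposition~\ref{convergence} allows us to unfold, so $S_\tau(F,\bs)\doteq\langle F,\PP_\tau(\bar\bs)\rangle$. By Theorem~\ref{cont} this continues stepwise, and
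\[
S_\tau(F,0)\doteq\langle F,p_\tau\rangle=\langle\tilde F,p_\tau\rangle .
\]
The constant does not depend on $F$, so $S_\tau(F,0)=S_\tau(\tilde F,0)$. For $\tilde F$ the integral converges absolutely whenever all $\re s_j\geq0$. Its value at $0$ is $(c_\rho(\tau)a(\tau),\xi)$.

(b) The integral $C_\tau$ converges absolutely, because $|F|_z$ grows polynomially in $u$ while the exponential is a Gaussian. We show by induction on $m$ that the left side of \eqref{iterated} exists and is $\doteq\langle F,p_\tau\rangle$. Comparison with $\tilde F$ then finishes the proof as in (a).

\emph{Reduction to genus $m-1$.} For $t>0$ define a form $F_t$ of weight $\rho_1$ for $\Gamma_1$ by
\[
(F_t(z_1),v)_{z_1}=\int_\XX(F(z),v\,\Theta(z))_z\,d\lambda\,dx_2\,dx_3\qquad(v\in V_1).
\]
Let $a_t\in G$ be the diagonal element with $a_t\cdot i=i\diag(1,t)$. It commutes with $G_{m-1}$. Up to a factor depending only on $t$, the lift of $F_t$ at $g_1\in G_{m-1}$ is the $V_1$-component of
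\[
\int_{\UU(M)\backslash\UU}F(gg_1a_t)\,\overline{\Theta(gg_1a_t)}\,dg,
\]
where $F$ and $\Theta$ stand for their lifts. The product rule and Lemma~\ref{fibre} with $p=1$ give
\[
|XF_t|\ll_XH_1^{k_m/2-1/4-\varepsilon}H_2^\beta\,(t+t^{-1})^{B_X}e^{-2\pi Nt}.
\]
As $k_m\leq k_{m-1}$, the form $F_t$ is admissible. Unfolding the theta series gives
\[
C_\tau(F;t_1,\dots,t_{m-1},t)\doteq C_{\tau_1}(F_t;t_1,\dots,t_{m-1}).
\]
By induction the first $m-1$ integrals in \eqref{iterated} converge, and their value is $\doteq\psi(t):=\langle F_t,p_{\tau_1}\rangle$. For $m=1$ this holds by definition. The function $\psi$ is continuous and decays exponentially as $t\to\infty$.

\emph{The last integral.} Put $I_F(s)=\langle F,Q(p_{\tau_1},\bar s)\rangle$. For large $\re s$, unfolding gives
\[
I_F(s)\doteq\int_0^\infty\psi(t)\,t^{s-m-1}dt .
\]
All $\Box^nF$ lie in one space $L^2_{-\alpha,-\beta}$ with $0\leq\alpha<\nu/2$. By Proposition~\ref{onestep}, the functions $I_{\Box^nF}$ are holomorphic for $\re s>-\delta$. They grow polynomially in vertical strips. The degree is independent of $n$, and by Proposition~\ref{lift} also of the strip.

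We may move $\Box$ from $Q$ to $F$, as one sees by multiplying $F$ with cutoff functions whose first and second derivatives are uniformly bounded. So \eqref{recursion} gives
\[
s(s+\nu)I_F(s)=4\pi Ns\,I_F(s+1)-I_{\Box F}(s),
\]
and likewise for every $\Box^nF$. Each use of these identities lowers the common degree by one. Hence $I_F$ decreases rapidly in vertical strips. Mellin inversion on the line $\re s=-\delta/2$ yields $\psi(t)t^{-m}=O(t^{\delta/2})$. So the last integral converges absolutely, and its value is $\doteq I_F(0)\doteq\langle F,p_\tau\rangle$.
\end{proof}

For $g\in\SL_m(\ZZ)$ we can apply the theorem to $\rho(g)F(z[g])$ and $g\tau g'$. This computes $(c_\rho(\tau)a(\tau),\rho(g)^{-1}\xi)$. The vectors $\rho(g)^{-1}\xi$ span $V$, because $\SL_m(\ZZ)$ is Zariski dense in $\SL_m$. So finitely many such integrals determine $a(\tau)$.

\begin{cor}\label{absolute}
Let $F$ be as in Theorem~\ref{proj}(a). Suppose that the integral in \eqref{sturm} converges absolutely, and still does so after inserting any power of $1+\tr y$. Then \eqref{sturm} holds.
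\end{cor}
\begin{proof}
As $t_j\leq\tr y$, the integral $S_\tau(F,\bs)$ converges absolutely whenever all $\re s_j\geq0$. By dominated convergence it agrees with its stepwise continuation. The same holds for the conjugates of $\xi$.
\end{proof}

In \cite{Pa,M1}, a form of scalar weight $\kappa$ and moderate growth is assumed to be of bounded growth. This means that $|F|\det(y)^{\kappa-m-1}e^{-\varepsilon\tr y}$ is integrable over $y\in Y$ and $x$ modulo one, for all $\varepsilon>0$. Apply Corollary~\ref{absolute} to the truncations of such an $F$ to $H_1\leq n$, and let $n\to\infty$. Dominated convergence gives \eqref{sturm} for every $\kappa>m$. So the projection theorem of \cite{M1} is a special case.

\subsection{Sharpness of the growth condition}
Let $\kappa>m$ and $F=\theta^{2\kappa}$, where $\theta(z)=\sum_{n\in\ZZ^m}e(z[n])$. This form satisfies the admissibility bound with $\varepsilon=0$. For large $\beta$ it lies in $L^2_{-\alpha,-\beta}$ for all $\alpha>\nu/2$. Sturm's integral converges absolutely and reproduces its Fourier coefficients of positive definite index. If these were the coefficients of $\tilde F$, then $F-\tilde F$ would be a nonzero singular modular form. But singular forms have weight less than $m/2$ \cite{Fr}. So in scalar weight neither exponent in Theorem~\ref{proj} can be increased.

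\subsection{Weight $m$}
Write $\tau=v\diag(N_1,\dots,N_m)v'$ with $v\in U$. Gaussian integration over $U$ gives
\begin{equation}\label{gamma}
\begin{split}
c_\kappa(\tau,\bs)&:=\int_Y\bt^\bs\det(y)^{\kappa-m-1}e^{-4\pi\tr\tau y}dy\\
&\phantom{:}=\prod_{j=1}^m\frac{\Gamma\bigl(s_j+\kappa-\frac{m+j}2\bigr)}{(4N_j)^{(j-1)/2}\,(4\pi N_j)^{s_j+\kappa-(m+j)/2}} .
\end{split}
\end{equation}

\begin{thm}\label{limit}
Let $F$ have scalar weight $m$ and lie in $L^2_{\varepsilon,0}$ for some $\varepsilon>0$; for example, let $|F|_z$ be bounded. Then $S_\tau(F,\bs)$ continues successively to $s_1=0,\dots,s_{m-1}=0$, and then to $\re s_m>0$. We have
\[
a(\tau)=\lim_{s\to0^+}\frac{S_\tau(F,(0,\dots,0,s))}{c_m(\tau,(0,\dots,0,s))} .
\]
\end{thm}
\begin{proof}
We may assume $\varepsilon\leq\frac14$. Now $\nu=0$ and $\nu_1=\frac12$, so $\frac14-\varepsilon<\nu_1/2$. The first $m-1$ steps in the proof of Theorem~\ref{cont} therefore work in $L^2_{-\varepsilon,0}$. They lead to $Q(s)=Q(p_{\tau_1},s)$, which lies in $L^2$ for large $\re s$. As $\Box\geq0$, equation \eqref{recursion} continues it in $L^2$ to $\re s>0$. By the spectral theorem,
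\[
sQ(s)=4\pi N\,s^2(\Box+s^2)^{-1}Q(s+1)\longrightarrow4\pi N\pr Q(1)\qquad(s\to0^+).
\]
The limit is a cusp form by Lemma~\ref{cusp}. Hence $\lim s\,S_\tau(F,(0,\dots,0,s))$ exists and is the same for $F$ and $\tilde F$. Finally, $S_\tau(\tilde F,\bs)=a(\tau)c_m(\tau,\bs)$, and by \eqref{gamma} the denominator has a simple pole at $s=0$.
\end{proof}

\section*{Appendix -- The phantom term in genus two}
Let $m=2$, and let $h=\sum b(\tau)e(\tr\tau z)$ be a cusp form of weight one. Its Maass shift
\[
F=(2i)^2\det(y)^{-1/2}\det(\partial)\bigl(\det(y)^{1/2}h\bigr)
\]
has weight three and holomorphic projection zero. This is the example of \cite{MW}. Its Fourier coefficients satisfy
\[
A_\tau(y)e^{-2\pi\tr\tau y}=b(\tau)\det(y)^{-1/2}\det(\partial^y)\bigl(\det(y)^{1/2}e^{-4\pi\tr\tau y}\bigr).
\]
Direct differentiation gives $\det(\partial^y)\,t_1^{a_1}t_2^{a_2}=(a_1+\frac12)a_2\,t_1^{a_1-1}t_2^{a_2-1}$. Integrating by parts for large $\re s_j$, with $a_j=s_j-\frac12$, we find
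\[
S_\tau(F,\bs)=b(\tau)\,s_1(s_2-\tfrac12)\,c_2(\tau,\bs).
\]
By \eqref{gamma} this means
\[
\frac{S_\tau(F,\bs)}{c_3(\tau,\bs)}=(4\pi)^2\det(\tau)\,b(\tau)\cdot\frac{s_2-\frac12}{s_1+\frac12}\cdot\frac{s_1}{s_2}\,.
\]
Along the diagonal the limit at the origin is $-(4\pi)^2\det(\tau)b(\tau)$, which is the phantom term of \cite{MW,M2}. The stepwise value is zero, as Theorem~\ref{proj} requires. So the origin is a point of indeterminacy, and the stepwise continuation in Theorem~\ref{main} cannot be replaced by a joint limit.

\begin{thebibliography}{99}
\bibitem{BK} S.~B\"ocherer, W.~Kohnen, \emph{Estimates for Fourier coefficients of Siegel cusp forms}, Math. Ann. 297 (1993).
\bibitem{BG} A.~Borel, H.~Garland, \emph{Laplacian and the discrete spectrum of an arithmetic group}, Amer. J. Math. 105 (1983).
\bibitem{Br} K.~Bringmann, \emph{Improved bounds for Fourier coefficients of Siegel modular forms}, arXiv:1603.09556.
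\bibitem{CGT} J.~Cheeger, M.~Gromov, M.~Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982).
\bibitem{Ch} P.~Chernoff, \emph{Essential self-adjointness of powers of generators of hyperbolic equations}, J. Funct. Anal. 12 (1973).
\bibitem{Fr} E.~Freitag, \emph{Singular modular forms and theta relations}, Lecture Notes in Math. 1487, Springer, 1991.
\bibitem{GZ} B.~Gross, D.~Zagier, \emph{Heegner points and derivatives of $L$-series}, Invent. Math. 84 (1986).
\bibitem{HC} Harish-Chandra, \emph{Automorphic forms on semisimple Lie groups}, Lecture Notes in Math. 62, Springer, 1968.
\bibitem{KS} W.~Kohnen, N.-P.~Skoruppa, \emph{A certain Dirichlet series attached to Siegel modular forms of degree two}, Invent. Math. 95 (1989).
\bibitem{La} R.~Langlands, \emph{On the functional equations satisfied by Eisenstein series}, Lecture Notes in Math. 544, Springer, 1976.
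\bibitem{M1} K.~Maurischat, \emph{Holomorphic projection for $\Sp_2(\RR)$ -- the case of weight $(4,4)$}, arXiv:1602.08231.
\bibitem{M2} K.~Maurischat, \emph{Sturm's operator for scalar weight in arbitrary genus}, arXiv:1609.05000.
\bibitem{M3} K.~Maurischat, \emph{Sturm's operator acting on vector valued $K$-types}, arXiv:1904.12463.
\bibitem{MW} K.~Maurischat, R.~Weissauer, \emph{Phantom holomorphic projections arising from Sturm's formula}, arXiv:1605.01868.
\bibitem{MoW} C.~M\oe glin, J.-L.~Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge University Press, 1995.
\bibitem{Ne} E.~Nelson, \emph{Analytic vectors}, Ann. of Math. 70 (1959).
\bibitem{Pa} A.~Panchishkin, \emph{Non-Archimedean $L$-functions of Siegel and Hilbert modular forms}, Lecture Notes in Math. 1471, Springer, 1991.
\bibitem{Se} A.~Selberg, \emph{On the estimation of Fourier coefficients of modular forms}, Proc. Sympos. Pure Math. 8, Amer. Math. Soc., 1965.
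\bibitem{St} J.~Sturm, \emph{Projections of $C^\infty$ automorphic forms}, Bull. Amer. Math. Soc. 2 (1980).
\bibitem{Zi} C.~Ziegler, \emph{Jacobi forms of higher degree}, Abh. Math. Sem. Univ. Hamburg 59 (1989).
\end{thebibliography}
\end{document}
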